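\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\calf}{\mathcal F}
\newcommand{\calp}{\mathcal P}
\newcommand{\calx}{\mathcal X}
\newcommand{\cala}{\mathcal A}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sus}{\mathrm{sup}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{thm}{Theorem}[section]
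\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title{Congruences and fusion in finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fusion among the nilpotent subgroups of order dividing $n$ in a finite group of Lie type $\G(q)$, for $q$ prime to $n$, depends only on $\G$ and on the subgroup of $(\Z/n)^\times$ generated by $q$. The same holds for supersolvable subgroups if the modulus is doubled when $n$ is even, and there are versions for twisted groups. When $n$ is a large power of a prime, this gives an algebraic proof of a theorem which Broto, M\o ller and Oliver obtained by homotopy theory. For arbitrary subgroups, fusion is governed by Frobenius elements in a number field, and no congruence condition suffices, even for solvable subgroups of $SL_2(q)$.
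\end{abstract}

\maketitle

For a finite group $G$ and an integer $n\ge1$, let $\calf^\all_n(G)$ be the category which has as objects the subgroups of $G$ of order dividing $n$, and as morphisms the maps $c_g\colon x\mapsto gxg^{-1}$ for $g\in G$. Let $\calf_n^\nil(G)$ and $\calf_n^\sus(G)$ be the full subcategories of nilpotent and of supersolvable subgroups. If $n$ is a large power of a prime $p$, all three are equal to the $p$-fusion system of $G$. An equivalence between two such categories is \emph{isotypical} if it respects the forgetful functors to groups up to natural isomorphism. We write ``$\simeq$'' when such an equivalence exists.

Broto, M\o ller and Oliver \cite[Theorem A]{BMO} proved that $\G(q)$ and $\G(q')$ have isotypically equivalent $p$-fusion systems when $q$ and $q'$ generate the same closed subgroup of $\Z_p^\times$, together with three variants of this statement. Their proof goes through $p$-completed classifying spaces, and they point out that they know of no algebraic one. Our aim is to prove, by algebraic methods, a stronger theorem which treats several primes at once and needs only a congruence modulo $n$.

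Let $\G$ be a split connected reductive group scheme over $\Z$. We identify $\Out(\G)$ with the group of automorphisms which preserve a pinning. Let $\iota\in\Out(\G)$ be the central element which acts on the root datum as $-w_0$. For $\tau\in\Out(\G)$ of finite order, ${}^\tau\G(q)$ is the group of fixed points of $\tau\psi^q$ on $\G(\overline\F_q)$, where $\psi^q$ is the Frobenius map. For $M\ge1$, set
\[ \Lambda_M=\bigl(\Out(\G)\times(\Z/M)^\times\bigr)\big/\gen{(\iota,-1)}. \]

\begin{Th}\label{ThA}
Fix $\G$, an integer $n\ge1$, elements $\tau,\tau'\in\Out(\G)$ of finite order, and prime powers $q,q'$ prime to $n$. Set $n^*=n$ if $n$ is odd and $n^*=2n$ if $n$ is even.
\begin{enumerate}
\item If $(\tau,q)$ and $(\tau',q')$ generate conjugate subgroups of $\Lambda_n$, then
\[ \calf_n^\nil({}^\tau\G(q))\simeq\calf_n^\nil({}^{\tau'}\G(q')). \]
\item If $(\tau,q)$ and $(\tau',q')$ generate conjugate subgroups of $\Lambda_{n^*}$, then
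\[ \calf_n^\sus({}^\tau\G(q))\simeq\calf_n^\sus({}^{\tau'}\G(q')). \]
\end{enumerate}
\end{Th}

All four parts of \cite[Theorem A]{BMO} follow on taking $n$ to be a large power of $p$ (Remark \ref{r:BMO}). Theorem \ref{ThA} says more even about $p$-subgroups. For example, if $q\equiv\pm q'$ (mod $p^a$), then $E_8(q)$ and $E_8(q')$ have the same fusion among their $p$-subgroups of order at most $p^a$, although their Sylow $p$-subgroups can have different orders.

The condition in (a) is exact, in the following sense (Proposition \ref{p:converse}):
\[ \calf_n^\nil(\G(q))\simeq\calf_n^\nil(\G(q'))\ \text{ for all }\G
\quad\iff\quad \gen q=\gen{q'}\ \text{ in }(\Z/n)^\times. \]
``Order'' cannot be replaced by ``exponent'' (Example \ref{e:exp}), and $n^*$ cannot in general be replaced by $n$ in (b) (Example \ref{e:two}). We do not claim that the conditions are necessary for each individual $\G$.

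One would like to remove the restriction to supersolvable subgroups. Our second theorem shows that this is impossible, and says what takes the place of congruences. For $q=\ell^a$, we write $\sigma_q$ for the $a$-th power of a Frobenius element at the prime $\ell$.

\begin{Th}\label{ThB}
Let $\G$, $n$, $\tau,\tau'$ and $q,q'$ be as in Theorem \ref{ThA}.
\begin{enumerate}
\item There is a finite Galois extension $K/\Q$, depending only on $\G$ and $n$ and unramified at the primes not dividing $n$, such that $\calf_n^\all({}^\tau\G(q))\simeq\calf_n^\all({}^{\tau'}\G(q'))$ whenever $(\tau,\sigma_q)$ and $(\tau',\sigma_{q'})$ generate conjugate subgroups of $\Out(\G)\times\Gal(K/\Q)$.
\item In general $K$ cannot be chosen abelian. For every multiple $M$ of $24$, there are primes $q\equiv q'\equiv1$ \textup{(mod $M$)} with $\calf_{48}^\all(SL_2(q))\not\simeq\calf_{48}^\all(SL_2(q'))$.
\end{enumerate}
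\end{Th}

The homotopy theoretic approach has also been developed for $p$-compact groups, by Broto and M\o ller \cite{BM} and by Grodal and Lahtinen \cite[Appendix A]{GL}. Those results concern one prime at a time and the whole $p$-completed classifying space. An algebraic approach was proposed in \cite[\S3]{BMO}: to combine Lang's theorem with Larsen's comparison of finite subgroups in different characteristics. We start from that proposal. Together with a theorem of Booher, Cotner and Tang \cite{BCT}, it reduces Theorem \ref{ThA} to showing that a certain Galois action factors through the cyclotomic character. We prove this by averaging a cocycle over a subgroup $P$ inside the normalizer of a maximal torus. The main difficulty is to show that the result is independent of the torus. The induction used for this, over centralizers of commuting elements of prime order, is modeled on the one in the classification of $p$-compact groups \cite{AGMV,AG}.

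Section 1 describes fusion categories in terms of a Galois action. In Section 2 we study maximal tori which are invariant under a supersolvable group, and in Section 3 we carry out the averaging argument. Theorems \ref{ThA} and \ref{ThB}(a) are proved in Section 4. Section 5 contains the examples, including Theorem \ref{ThB}(b).

\section{Fusion categories and Galois actions}

In this section, $\calp$ is the class of all groups, all nilpotent groups, or all supersolvable groups of order dividing $n$, and $\calf_\calp(G)$ is the corresponding category. Let $\Emb(P,G)$ be the set of $G$-conjugacy classes of injective homomorphisms $P\to G$. ``Natural in $P$'' always refers to injections between groups in $\calp$. The following is a version of a criterion of Martino and Priddy (see \cite[\S1]{BMO}).

\begin{prop}\label{p:emb}
For finite groups $G$ and $G'$, $\calf_\calp(G)\simeq\calf_\calp(G')$ if and only if there are bijections $\Emb(P,G)\cong\Emb(P,G')$ natural in $P\in\calp$.
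\end{prop}

\begin{proof}
Consider the category of pairs $(P,\xi)$ with $P\in\calp$ and $\xi\in\Emb(P,G)$, in which a morphism $(P,\xi)\to(P',\xi')$ is an injection $\varphi$ with $\varphi^*\xi'=\xi$. The functor $P\mapsto(P,[\mathrm{incl}])$ from $\calf_\calp(G)$ to this category is an equivalence which commutes with the forgetful functors. This proves sufficiency. Conversely, an isotypical equivalence $\Theta$, with natural isomorphisms $\omega_P\colon P\to\Theta(P)$, gives the bijections $[\rho]\mapsto[\omega_{\rho(P)}\circ\rho]$.
\end{proof}

Let $k$ be an algebraically closed field in which $n$ is invertible. By a \emph{symmetry} of $\G(k)$ we mean a group automorphism which is a Zariski homeomorphism. Examples are algebraic automorphisms, field automorphisms, and Steinberg endomorphisms.

\begin{defn}
For $P\in\calp$, let $\calx_k(P)$ be the groupoid whose objects are the injections $\rho\colon P\to\G(k)$, and whose morphisms $\rho\to\rho'$ are the connected components $[g]$ of the transporter $\{g\mid c_g\rho=\rho'\}$. Each symmetry $\alpha$ acts on $\calx_k(P)$.
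\begin{enumerate}
\item $\Fix_\alpha(P)$ is the set of pairs $(\rho,c)$, where $c\colon\alpha\rho\to\rho$ is a morphism, modulo the relation $(\rho,c)\sim(\rho',h\,c\,\alpha(h)^{-1})$ for $h\colon\rho\to\rho'$.
\item $\alpha$ is \emph{$\calp$-trivial} if there are morphisms $\eta_\rho\colon\alpha\rho\to\rho$, for all $P\in\calp$ and all $\rho$, which are natural in $\rho$ and compatible with restriction along injections.
\end{enumerate}
\end{defn}

The automorphism groups in $\calx_k(P)$ are finite. There are also only finitely many isomorphism classes, by Weil's rigidity argument, since $H^1(P;\Lie\G)=0$.

\begin{lemma}\label{l:fix}
\begin{enumerate}
\item If $F$ is a Steinberg endomorphism of $\G(k)$, then $\Emb(P,\G(k)^F)\cong\Fix_F(P)$, naturally in $P$.
\item The $\calp$-trivial symmetries form a normal subgroup of the group of symmetries, and include the inner automorphisms.
\item If $\alpha$ and $\alpha'$ generate conjugate finite subgroups modulo the $\calp$-trivial symmetries, then $\Fix_\alpha(P)\cong\Fix_{\alpha'}(P)$, naturally in $P$.
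\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Send $\rho$ to $(\rho,[1])$. Given $(\rho,[b])$, write $b=g^{-1}F(g)$ by the Lang--Steinberg theorem. Then $(\rho,[b])\sim(c_g\rho,[1])$, so the map is onto. If $(\rho,[1])\sim(\rho',[1])$ via $[g]$, then $g^{-1}F(g)$ lies in the connected centralizer of $\rho$. By the same theorem for that group, $[g]$ contains an $F$-fixed element.

\textbf{(b)} Natural isomorphisms can be composed, inverted, and conjugated by symmetries. For $\alpha=c_g$, take $\eta_\rho=[g^{-1}]$.

\textbf{(c)} A symmetry $\beta$ carries $\Fix_\alpha$ to $\Fix_{\beta\alpha\beta^{-1}}$. If $\beta$ is $\calp$-trivial via $\eta$, then $(\rho,c)\mapsto(\rho,c\,\eta_{\alpha\rho})$ identifies $\Fix_\alpha$ with $\Fix_{\beta\alpha}$. So by Dirichlet's theorem, we can assume $\alpha'=\alpha^r$ for a prime $r$ as large as we wish. Consider the natural map
\[ \Fix_\alpha(P)\to\Fix_{\alpha^r}(P),\qquad(\rho,c)\mapsto\bigl(\rho,\;c\,\alpha(c)\cdots\alpha^{r-1}(c)\bigr). \]
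For large $r$, $\alpha$ and $\alpha^r$ fix the same isomorphism classes in $\calx_k(P)$. Choose $\rho$ in such a class, and $c_0\colon\alpha\rho\to\rho$. Set $A=\Aut(\rho)$, and define $\gamma\in\Aut(A)$ by $\gamma(a)=c_0\alpha(a)c_0^{-1}$. Over the class of $\rho$, our map is the one induced on $A$-conjugacy classes by the $r$-th power map $A\gamma\to A\gamma^r$ in the finite group $A\rtimes\gen\gamma$. It is bijective when $r$ does not divide the order of that group. Since $\calp$ has finitely many isomorphism types, one $r$ works for all $P$.
\end{proof}

To compare characteristics, we use the following known results.

\begin{thm}\label{t:known}
Let $P$ be a finite group of order prime to $\ell$. Let $W$ be the ring of Witt vectors of $\overline\F_\ell$, and let $K$ be an algebraic closure of its fraction field.
\begin{enumerate}
\item \textup{(Larsen \cite[Theorem A.12]{GR}; see also \cite[\S3]{BMO})} The maps $\G(\overline\F_\ell)\leftarrow\G(W)\to\G(K)\leftarrow\G(\Qbar)$ induce bijections on conjugacy classes of homomorphisms from $P$.
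\item \textup{(\cite[Theorem 1.10(1)]{BCT})} The centralizer $C$ of a homomorphism $P\to\G(W)$ is a smooth affine $W$-group scheme, $C^0$ is reductive, and $C/C^0$ is finite \'etale.
\end{enumerate}
\end{thm}

\begin{prop}\label{p:compare}
Let $q=\ell^a$, where $\ell\nmid n$ is prime and $a\ge0$. Assume $\sigma\in\Gal(\Qbar/\Q)$ fixes a place over $\ell$ and induces $x\mapsto x^q$ on its residue field. For $\tau\in\Out(\G)$, consider the symmetries $\tau\sigma$ of $\G(\Qbar)$ and $\tau\psi^q$ of $\G(\overline\F_\ell)$. Then $\Fix_{\tau\sigma}\cong\Fix_{\tau\psi^q}$, and $\tau\sigma$ is $\calp$-trivial if and only if $\tau\psi^q$ is.
\end{prop}

\begin{proof}
Define $\calx_W(P)$ using injections $\rho\colon P\to\G(W)$ and their transporters in $\G(W)$ modulo $C^0(W)$, where $C$ is the centralizer of $\rho$. Since $W$ is strictly henselian, Theorem \ref{t:known}(b) shows that $C(W)/C^0(W)$ maps isomorphically to the component groups of both geometric fibers of $C$. Reduction preserves injectivity of $\rho$, since its kernel has no torsion prime to $\ell$. So by Theorem \ref{t:known}(a), the functors
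\[ \calx_{\overline\F_\ell}(P)\longleftarrow\calx_W(P)\longrightarrow\calx_K(P)\longleftarrow\calx_{\Qbar}(P) \]
are equivalences. Here $\Qbar$ is embedded in $K$ by the given place, and $\sigma$ extends by continuity to an automorphism of $K$ which preserves $W$. The three functors commute strictly with restriction in $P$ and with the actions of $\tau\sigma$. Both claims follow.
\end{proof}

\begin{lemma}\label{l:open}
The $\calp$-trivial elements of $\Gal(\Qbar/\Q)$ form an open normal subgroup, which contains the inertia groups at all primes $\ell\nmid n$.
\end{lemma}

\begin{proof}
Choose one group of each isomorphism type in $\calp$, and representatives $\rho_i$ for the conjugacy classes of their embeddings in $\G(\Qbar)$. For each injection $\varphi$ between chosen groups, choose a point in each component of each transporter from some $\rho_j$ to some $\rho_i\varphi$. These finitely many data are defined over a number field. If $\sigma$ fixes that field, then $\eta_{c_g\rho_i}=[g\sigma(g)^{-1}]$ is well defined, natural, and compatible with restriction. The last statement is the case $a=0$ of Proposition \ref{p:compare}.
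\end{proof}

\section{Invariant maximal tori}

In this section and the next, algebraic groups are taken over $k=\overline\F_\ell$. Only large primes $\ell$ will be needed, so we assume that $\ell>5$, and that $\ell-1$ exceeds the semisimple ranks of the groups considered. Finite groups which act on them are assumed to have order prime to $\ell$ and to act by algebraic automorphisms. For $H$ connected reductive, $H_\ad$ is its adjoint group and $\til H$ is the simply connected cover of $[H,H]$. When a finite solvable group $P$ acts on $H$, we use the following standard facts (see \cite[\S\S7, 8, 10]{St}).
\begin{itemize}
\item[(S1)] $C_H(P)^0$ is reductive, with Lie algebra $(\Lie H)^P$. In particular, it maps onto $C_{H_\ad}(P)^0$.
\item[(S2)] If $P$ is cyclic, then $C_{\til H}(P)$ is connected.
\item[(S3)] If $P$ is cyclic and $H\ne1$ is semisimple, then $C_H(P)$ is infinite.
\end{itemize}

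\begin{lemma}\label{l:pi0}
Let a finite solvable group $Q$ act on a connected reductive group $H$. Then each prime which divides $|\pi_0C_H(Q)|$ divides $|Q|$. If $Q$ is cyclic and $H$ is semisimple, then $\pi_0C_H(Q)$ is a subquotient of the kernel of $\til H\to H$.
\end{lemma}

\begin{proof}
Let $Q$ be cyclic, and let $D$ be the kernel of $\til H\times Z(H)^0\to H$. The cokernel of the induced map on fixed points embeds in $H^1(Q;D)$, which is a subquotient of $D$ killed by $|Q|$. Also, $C_{\til H}(Q)$ is connected, and $\pi_0C_{Z(H)^0}(Q)$ is killed by $|Q|$ since the norm map has connected image. This proves both claims for cyclic groups. In general, use induction: for $Q_0\trianglelefteq Q$, the kernel of $\pi_0C_H(Q)\to\pi_0C_H(Q_0)$ is $\pi_0C_{C_H(Q_0)^0}(Q/Q_0)$.
\end{proof}

\begin{lemma}\label{l:detect}
Let $H$ be simple and simply connected, and let $Q\le\Aut(H)$ be finite. Assume there is a homomorphism from $Q$ to a cyclic group $C$ such that $Q\to\Out(H)\times C$ is injective. If $\delta\in C_H(Q)$ lies in $C_H(R)^0$ for each $R\le Q$ of prime power order, then $\delta\in C_H(Q)^0$.
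\end{lemma}

\begin{proof}
Assume first that $Q$ is abelian, and let $Q_r$ be its Sylow $r$-subgroup. The class of $\delta$ in $\pi_0C_H(Q)$ lies in $\pi_0C_{C_H(Q_r)^0}(Q/Q_r)$, which has order prime to $r$. This holds for every prime $r$, so the class is trivial.

If $Q$ is nonabelian, then $H=\mathrm{Spin}_8$, and $Q\le\Sigma_3\times C$ surjects onto $\Sigma_3$. Thus $[Q,Q]=C_3\times1$ is generated by an outer automorphism $\theta$ of order $3$. The group $K=C_H(\theta)$ is either $G_2$, acting on each $8$-dimensional fundamental module as $1\oplus7$, or $PGL_3$, acting by its adjoint representation \cite{CEKT}. Set $Q_+=Q\cap(C_3\times C)$ and $Q_-=Q\cap(C_2\times C)$. By the abelian case, $\delta\in C_H(Q_\pm)^0$. Since $[Q:Q_+]=2$, the class of $\delta$ in $\pi_0C_H(Q)$ has $2$-power order. If $Q_-$ is cyclic, then $\pi_0C_H(Q)=\pi_0C_K(Q_-)$ is a $3$-group by Lemma \ref{l:pi0}, and we are done.

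Otherwise $Q_-$ contains $C_2\times1=\gen\gamma$, and $Q=\gen{\theta,\gamma}\times\gen c$ with $c$ inner. As $\theta$ has no nontrivial fixed points on $Z(H)$, the automorphism $c$ is conjugation by a unique element of $K$, which we also call $c$. It lies in $J=C_K(\gamma)$, and $C_H(Q)=C_J(c)$.

On one of the $8$-dimensional modules $U$, the outer involution $\gamma$ is induced by an involution in $O(U)$ of determinant $-1$. Its two eigenspaces have odd dimension. If $K=PGL_3$, Schur's lemma shows that these are the eigenspaces of $\gamma$ on $\Lie K$. So $\gamma|_K$ is outer, $J=SO_3$, and one eigenspace is $U_1=\Lie J$. If $K=G_2$, then either $J=G_2$, in which case $C_J(c)$ is connected and we are done, or $J=SO_4$. In the latter case one eigenspace $U_1$ has dimension $3$, and $J=(SL_2\times SL_2)/\{\pm1\}$ acts on it through one of the two factors.

In both remaining cases, $\til J\to J$ is the pullback of the double cover $SL_2\to SO(U_1)$. The connected group $C_H(\gamma)$ also acts on $U_1$. For $g\in C_H(Q_-)$, the commutator of lifts of $g|_{U_1}$ and $c|_{U_1}$ to $SL_2$ is $\pm1$, and is a locally constant function of $g$. It is therefore $1$ for $g=\delta$. So $\delta$ lifts to the connected group $C_{\til J}(c)$, and $\delta\in C_J(c)^0$.
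\end{proof}

For the rest of the section, $P$ is supersolvable. By a theorem of Borel and Serre \cite{BS}, such a group normalizes a maximal torus. We need to single out some of these tori. If $P$ acts on a torus $T$, let $\Omega(T)$ be the union of those finite $P$-invariant subgroups of $T$ all of whose $P$-composition factors have prime order.

\begin{defn}
Let $P$ act on a connected reductive group $H$. A $P$-invariant maximal torus $T\le H$ is \emph{adapted} (to $P$, in $H$) if no root of $H$ is trivial on $\Omega(T)$.
\end{defn}

An adapted torus remains adapted when $P$ is replaced by a subgroup, or $H$ by a $P$-invariant connected reductive subgroup which contains $T$. If $P$ is a $p$-group, then $\Omega(T)$ contains all $p$-power torsion in $T$, so every $P$-invariant maximal torus is adapted. Part (a) of the next lemma is a form of Baer's decomposition of modules over supersolvable groups.

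\begin{lemma}\label{l:adapted}
Let $P$ act on a connected reductive group $H$.
\begin{enumerate}
\item An equivariant surjection of tori $T\to T'$ sends $\Omega(T)$ onto $\Omega(T')$. Hence $T$ is adapted in $H$ if and only if its image is adapted in $H_\ad$.
\item Let $\gen a\le\Aut(H)$ be normalized by $P$, and be trivial or of prime order different from $\ell$. If $S$ is an adapted maximal torus of $C_H(a)^0$, then $C_H(S)$ is an adapted maximal torus of $H$.
\item $H$ has an adapted maximal torus.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Fix a prime $p$, and let $R$ be the intersection of the kernels of all homomorphisms $P\to\F_p^\times$. Then $R$ centralizes every chief factor of $P$ of order $p$, so it has a normal $p$-complement $D$. Since $R/D$ is a $p$-group and $P/R$ is abelian of exponent dividing $p-1$, a simple $\F_p[P]$-module has order $p$ if and only if $D$ acts trivially on it. Thus the $p$-primary part of $\Omega(T)$ is the group of $D$-fixed points in the $p$-primary part of the torsion group $T$. This functor is exact since $p\nmid|D|$.

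\textbf{(b)} The connected centralizer of $a$ in $T=C_H(S)$ is $S$, which is central in $T$. So $[T,T]=1$ by (S3), and $T$ is a maximal torus. Set $M=C_H(\Omega(S))^0$. It contains $T$, is invariant under $P$ and $a$, and satisfies $C_M(a)^0=S$ because $S$ is adapted.

Let $X_\alpha\in\Lie M$ be a root vector. If $a$ moved $\alpha$, the sum of the $\gen a$-orbit of $X_\alpha$ would be a fixed vector outside $\Lie S$, contradicting (S1). So $a$ fixes each root $\alpha$ of $M$, and for the same reason it multiplies $X_\alpha$ by a scalar other than $1$. Hence $a$ acts on $M_\ad$ as conjugation by some $t\in T/Z(M)$ on which no root of $M$ is trivial. The group $\gen t$ is $P$-invariant, so $t$ lifts to $\Omega(T)$ by (a). The other roots of $H$ are already nontrivial on $\Omega(S)$.

\textbf{(c)} We can assume $H$ is adjoint. If $P$ acts trivially, every maximal torus is adapted. Otherwise, apply (b) and induction on $\dim H$ to a normal subgroup of prime order in the image of $P$ in $\Aut(H)$.
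\end{proof}

For an odd prime $p\ne\ell$, fix a primitive $p$-th root of unity $\zeta$, and define $z,y\in SL_p$ by
\[ ze_j=\zeta^je_j,\qquad ye_j=e_{j+1}\qquad(j\in\F_p). \]
For $p=2$, set $z=\diag(\sqrt{-1},-\sqrt{-1})$ and $y=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. A \emph{Heisenberg pair} in $PGL_p$ is a pair of commuting subgroups of order $p$ whose preimages in $GL_p$ do not commute. Each such pair is conjugate to the image of $(\gen z,\gen y)$. The next lemma is an equivariant version of a known description of almost commuting pairs \cite{BFM}.

\begin{lemma}\label{l:commute}
Let $P$ act on a connected reductive group $H$, and let $A,A'\le H$ be commuting $P$-invariant subgroups of prime orders different from $\ell$. Then there are adapted maximal tori $T$ of $C_H(A)^0$ and $T'$ of $C_H(A')^0$ such that either $T=T'$, or the following holds.
\begin{itemize}
\item[$(*)$] $|A|=|A'|=p$, and there is a $P$-invariant connected reductive subgroup $L$ of maximal rank, containing $A$ and $A'$, with $T=C_L(A)^0$ and $T'=C_L(A')^0$. Each simple factor $L_i$ of $L_\ad$ is isomorphic to $PGL_p$, and $(A,A')$ maps to a Heisenberg pair in $L_i$.
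\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be an adapted maximal torus of $C_H(AA')^0$, and set $L=C_H(S)$. By Lemma \ref{l:adapted}(b), applied to the action of $A'$ on $C_H(A)^0$, the group $T=C_L(A)^0$ is an adapted maximal torus of $C_H(A)^0$. The same applies to $T'=C_L(A')^0$. If $L$ is a torus, then $T=T'$.

Otherwise, let $V$ be the image of $AA'$ in a simple factor $L_i$. Since $C_L(AA')^0=S$ is central in $L$, $C_{L_i}(V)$ is finite. By (S3), $V$ is not cyclic, so $V\cong C_p\times C_p$ for some $p$. For each of the $p+1$ subgroups $B<V$ of order $p$, the cyclic group $V/B$ acts on $C_{L_i}(B)^0$ with finitely many fixed points, so $C_{L_i}(B)^0$ is a maximal torus. Decomposing $\Lie L_i$ under $V$ now gives $\dim L_i=(p+1)\operatorname{rk}L_i$. Thus $L_i$ has Coxeter number $p$. Outside type $A$, Coxeter numbers are even and at least $4$, so $L_i\cong PGL_p$. The preimage of $V$ in $GL_p$ is nonabelian since $V$ lies in no torus.
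\end{proof}

\section{Averaging in torus normalizers}

Fix a sign $\epsilon=\pm1$, and write $\epsilon\ell=2m+1$. In this section, $P$ always denotes a supersolvable group of order dividing $2m$. For an abelian group $T$, $T[2]$ is its subgroup of elements of order at most $2$. Our interest is in $\G(k)$, but the proofs require some disconnected groups.

\begin{defn}
A \emph{split group} is a linear algebraic group $\Gamma$ with $\Gamma^0$ reductive, together with the following data: a maximal torus $T_0$, a Chevalley system of root elements $x_\alpha(a)$, a finite subgroup $E$ of $N=N_\Gamma(T_0)$, and an endomorphism $F$. We require that
\begin{enumerate}
\item $N=T_0E$ and $E\cap T_0\le T_0[2]$;
\item $E$ contains each $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$, and $ex_\alpha(a)e^{-1}=x_{e\alpha}(\pm a)$ for $e\in E$;
\item $F|_E=\mathrm{Id}$, $F(t)=t^{\epsilon\ell}$ for $t\in T_0$, and $F(x_\alpha(a))=x_{\epsilon\alpha}(\epsilon a^\ell)$.
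\end{enumerate}
\end{defn}

The group $\G(k)$ is split, with $E$ generated by the $n_\alpha$ (the extended Weyl group of Tits \cite{Tits}). Here $F=\psi^\ell$ if $\epsilon=1$. If $\epsilon=-1$, then $F$ is the composite of $\psi^\ell$ with the Chevalley involution, and differs from $\iota\psi^\ell$ by an inner automorphism.

Let $\Gamma$ be split and $P\le\Gamma$. A connected reductive subgroup $H\le\Gamma^0$ of maximal rank is called \emph{admissible} if it is $P$-invariant and $|P/(P\cap Z(H)[2])|$ divides $m$. Admissibility passes to subgroups of $P$, and to $P$-invariant connected reductive subgroups of maximal rank in $H$.

Define $u\colon N\to T_0$ by $u(te)=t^2$ for $t\in T_0$ and $e\in E$. This map factors through $N/T_0[2]$, and
\begin{equation}\label{e:u}
u(xx')=u(x)\cdot{}^xu(x'),\qquad F(x)=u(x)^mx\qquad(x,x'\in N).
\end{equation}
When $T_0$ is admissible, set
\[ s(P)=\prod_{x\in P/Z}u(x)^{-m/|P/Z|}\in T_0, \]
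where $Z\le P\cap T_0[2]$ is any normal subgroup of $P$ whose index divides $m$. This element is independent of $Z$. For an arbitrary admissible maximal torus $T=gT_0g^{-1}$, where $g\in\Gamma^0$, set
\[ \eta(P,T)=C_\Gamma(P)^0\cdot g\,s(g^{-1}Pg)\,F(g)^{-1}. \]

\begin{lemma}\label{l:eta}
The coset $\eta(P,T)$ is independent of $g$, and has the following properties.
\begin{enumerate}
\item $bF(x)b^{-1}=x$ for all $b\in\eta(P,T)$ and $x\in P$.
\item $\eta(P,T)\subseteq\eta(Q,T)$ for $Q\le P$.
\item $\eta(hPh^{-1},hTh^{-1})=h\,\eta(P,T)\,F(h)^{-1}$ for $h\in\Gamma^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove independence, (a) and (b) for $T=T_0$, since the rest then follows from the definition. Let $\bar P$ be the image of $P$ in $N/T_0[2]$. Set $U_P=\prod_{x\in\bar P}u(x)$, and $\nu_P(t)=\prod_{x\in\bar P}{}^xt$ for $t\in T_0$. The image of $\nu_P$ is connected, and so lies in $C_\Gamma(P)^0$.

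For $g\in N$, \eqref{e:u} gives ${}^gu(g^{-1}xg)=u(g)^{-1}u(x)\,{}^xu(g)$ and $gF(g)^{-1}=u(g)^{-m}$. Hence
\[ g\,s(g^{-1}Pg)\,F(g)^{-1}=\nu_P(u(g))^{-m/|\bar P|}\,s(P), \]
which proves independence. Next, \eqref{e:u} gives $U_P=u(x)^{|\bar P|}\cdot{}^xU_P$ for $x\in P$. So $u(x)^m=s(P)^{-1}\cdot{}^xs(P)$, and (a) follows. Finally, if $r$ runs over representatives for the cosets $\bar Qr$ in $\bar P$, then $U_P=U_Q^{[\bar P:\bar Q]}\,\nu_Q\bigl(\prod_ru(r)\bigr)$. This proves (b).
\end{proof}

We want to show that $\eta(P,T)$ is the same for all adapted admissible tori $T$. The basic case is that of two tori related by a finite Fourier transform.

\begin{lemma}\label{l:fourier}
Let $L\le\Gamma^0$ be a $P$-invariant connected reductive subgroup of maximal rank, such that $L_\ad$ is a nonempty product of groups $L_i\cong PGL_p$. Let $A,A'\le L_\ad$ be $P$-invariant subgroups of order $p$ which project to a Heisenberg pair in each $L_i$. Set $T=C_L(A)^0$ and $T'=C_L(A')^0$. Assume either that
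\begin{enumerate}
\item $L$ is admissible, and for each $i$ some element of $P$ normalizes $L_i$ and acts on it as a generator of $A$ does; or that
\item $p=2$, and $A$ and $A'$ are generated by the images of involutions $v,v'\in Z(P)\cap L$.
\end{enumerate}
Then $\eta(P,T)=\eta(P,T')$.
\end{lemma}

\begin{proof}
In both cases $T$ and $T'$ are admissible and $p\mid m$, so $\epsilon\ell\equiv1$ (mod $2p$). By Lemma \ref{l:eta}(c), we can assume $T=T_0$. Identify each simple factor of $\til L$ with $SL_p$, in such a way that the $x_\alpha(a)$ become elementary matrices with off-diagonal entry $\pm a$. The signed permutation matrices in $SL_p$ then map into $E$. The lift of $F$ raises entries to the $\ell$-th power, followed by inverse transposition if $\epsilon=-1$. After conjugating by an element of $L$, we can also assume that $(A,A')$ projects to $(\gen z,\gen y)$ in each factor. We use the same notation for elements of $\til L$ and their images in $L$.

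If $p$ is odd, let $D\le\Aut(SL_p)$ be generated by inverse transposition and by conjugation with the permutation matrices $w_c\colon e_j\mapsto e_{cj}$, for $c\in\F_p^\times$. If $p=2$, set $D=1$. The image $V$ of $\gen{z,y}$ in $PGL_p$ is self-centralizing, and inner automorphisms preserve its commutator pairing. Hence the stabilizer of our Heisenberg pair in $\Aut(SL_p)$ is $V\rtimes D$. Each $x\in P$ can therefore be written as
\[ x=h_xx_0,\qquad h_x=\bigl(z^{a_i(x)}y^{b_i(x)}\bigr)_i\qquad(0\le a_i(x),b_i(x)<p), \]
where $x_0\in N$ acts on $\til L$ by permuting the factors and applying elements of $D$. In particular, $x_0$ sends each $x_\alpha(1)\in L$ to some $x_\beta(\pm1)$. If we write $x_0=te$ with $t\in T_0$ and $e\in E$, it follows that $\beta(t)=\pm1$ for all roots $\beta$ of $L$. So $u(x_0)\in Z(L)$, and
\begin{equation}\label{e:ux}
u(x)=\bigl(z^{2a_i(x)}\bigr)_i\cdot u(x_0).
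\end{equation}

We will find $f\in SL_p$, embedded diagonally in $\til L$, with $F(f)=f$ and $fTf^{-1}=T'$, such that $s(P)$ and $s(f^{-1}Pf)$ are equal and lie in $Z(L)$. This proves the lemma. Write $u'(x)=u(f^{-1}xf)$. In case (a), set $Z=P\cap Z(L)[2]$. Left multiplication by an element of $P$ which acts on $L_i$ as $z$ shows that in this case,
\begin{equation}\label{e:count}
\bigl|\{x\in P/Z\mid a_i(x)=a,\ b_i(x)=b\}\bigr|\quad\text{is independent of $a$.}
\end{equation}

\smallskip\noindent\textbf{Case 1: $p$ is odd.}
Let $f=\pm\mathfrak g^{-1}(\zeta^{jj'})_{j,j'}$, where $\mathfrak g=\sum_j\zeta^{j^2}$ is the Gauss sum. Then $f^2=(-1)^{(p-1)/2}w_{-1}$ has determinant $1$, and we choose the sign so that $\det f=1$. The matrix $f$ is symmetric, and replacing $\zeta$ by $\zeta^{-1}$ changes it to $f^{-1}$. Since $\ell\equiv\epsilon$ (mod $p$), it follows that $F(f)=f$. Also,
\[ f^{-1}zf=y,\qquad f^{-1}yf=z^{-1},\qquad w_cfw_c^{-1}=fw_{c^{-2}}. \]
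Thus $fTf^{-1}=T'$, and $f^{-1}d(f)$ has the form $\pm w_c$ for each $d\in D$. So $f^{-1}\cdot{}^{x_0}f\in E\cap L$. Since $f^{-1}z^ay^bf=\zeta^{ab}z^{-b}y^a$, we obtain
\begin{equation}\label{e:ux'}
u'(x)=\bigl(\zeta^{2a_i(x)b_i(x)}z^{-2b_i(x)}\bigr)_i\cdot u(x_0).
\end{equation}
By \eqref{e:count}, the sums of $a_i$, $b_i$ and $a_ib_i$ over $P/Z$ all vanish modulo $p$. So the products of \eqref{e:ux} and of \eqref{e:ux'} over $P/Z$ are both equal to $\prod u(x_0)\in Z(L)$.

\smallskip\noindent\textbf{Case 2: $p=2$.}
Let $f=\frac12(1+z+y+zy)\in SL_2$. On $SL_2$, inverse transposition is conjugation by $y$. So $F$ extends to a ring automorphism of the matrix algebra, which fixes $z$ and $y$ and hence fixes $f$. We have $f^{-1}yf=z$ and $f^{-1}zf=zy$, and $x_0$ commutes with $f$. Thus $fTf^{-1}=T'$, the values of $u$ and $u'$ on $P$ lie in $Z(L)$, and
\[ u'(x)=\kappa(x)u(x),\qquad\text{where}\quad\kappa(x)=\bigl((-1)^{b_i(x)}\bigr)_i. \]
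In case (a), $\prod_{P/Z}\kappa(x)=1$ by \eqref{e:count}, and we are done.

In case (b), $u(v)=1=u'(v')$, since $v\in T[2]$ and $v'\in T'[2]$. Moreover $\kappa(v)=1$, while $\kappa(v')$ is the image in $L$ of $(-1)_i$, which is $[v,v']=1$. So $u$ and $u'$ are both trivial on $B=\gen{v,v'}$, and factor through $P/B$. As $\kappa(x)^2=1$,
\[ \prod_{P/\gen v}u(x)=\prod_{P/B}u(x)^2=\prod_{P/B}u'(x)^2=\prod_{P/\gen{v'}}u'(x), \]
and again $s(P)=s(f^{-1}Pf)$.
\end{proof}

The next lemma lifts the difference between two cosets to a simply connected group.

\begin{lemma}\label{l:lift}
Let $H\le\Gamma^0$ be admissible, and let $T,T'\le H$ be $P$-invariant maximal tori. Then there is $\delta\in C_{\til H}(P)$ with the following properties.
\begin{enumerate}
\item If $\delta\in C_{\til H}(P)^0$, then $\eta(P,T)=\eta(P,T')$.
\item Let $R\le P$. Assume that $\eta(R,-)$ is constant in every split group which contains $R$ and whose identity component is admissible for $R$. Then $\delta\in C_{\til H}(R)^0$.
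\end{enumerate}
\end{lemma}

\begin{proof}
We can assume $T=T_0$. Let $\til T\le\til H$ be the maximal torus over $T_0$, let $\til E\le\til H$ be generated by the elements $n_\alpha$ of $\til H$, and set $E_H=N_E(H)$. Then
\[ \Gamma'=\til H\rtimes T_0E_H \]
is a split group, with torus $\til T\times T_0$, finite subgroup $\til E\rtimes E_H$, and $F$ acting on both factors. Regard $P$ as a subgroup of the second factor. Since $P\cap Z(H)[2]$ is central in $\Gamma'^0=\til H\rtimes T_0$, the group $\Gamma'^0$ is admissible. Multiplication and projection to the second factor define homomorphisms $\mu,\pi\colon\Gamma'\to\Gamma$. Both are the identity on $P$ and commute with $F$ and $u$.

Choose $h\in\til H$ which conjugates $T$ to $T'$. The torus $h(\til T\times T_0)h^{-1}$ is the centralizer in $\Gamma'^0$ of $h\til Th^{-1}$, and so is $P$-invariant. In $\Gamma'$, set
\[ b=s(P),\qquad b'=h\,s(h^{-1}Ph)\,F(h)^{-1},\qquad\delta=b'b^{-1}. \]
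Then $\delta$ centralizes $P$ by Lemma \ref{l:eta}(a), and $\delta\in\til H$ because $\pi(b)=\pi(b')$. Since $\mu(b)\in\eta(P,T)$ and $\mu(b')\in\eta(P,T')$, (a) holds. In the situation of (b), Lemma \ref{l:eta}(b) gives $\delta\in C_{\Gamma'}(R)^0=C_{\til H}(R)^0\rtimes C_{T_0}(R)^0$.
\end{proof}

\begin{prop}\label{p:const}
If $H\le\Gamma^0$ is admissible, then $\eta(P,T)$ is the same for all adapted maximal tori $T$ of $H$.
\end{prop}

\begin{proof}
We run the following argument twice: first when $P$ is a $p$-group for some prime $p$ (for all $\Gamma$), and then in general. Each time, we use induction on $\dim H$. There is nothing to prove if $H$ is a torus.

Assume $H_\ad=H'\times H''$, where both factors are nontrivial and $P$-invariant. A maximal torus is adapted if and only if both of its factors are. We can thus pass between two adapted tori by changing one factor at a time. Each step takes place in a proper admissible subgroup of $H$, and the induction hypothesis applies.

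So assume that $P$ permutes the simple factors of $H_\ad$ transitively. Let $H_1$ be one of them, and let $P_1\le P$ be its stabilizer. Let $Q$ be the image of $P_1$ in $\Aut(H_1)$, and let $I=Q\cap H_1$ be the subgroup of inner automorphisms. Let $\cala$ be the set of $P$-invariant subgroups of $H_\ad$ of prime order different from $\ell$; in the first run, we allow only order $p$. Each $A\in\cala$ projects isomorphically to a subgroup $A_1\le H_1$ normalized by $Q$. By transitivity, $A$ and $A'$ commute if $A_1$ and $A_1'$ do.

For $A\in\cala$, the group $C_H(A)^0$ is a proper admissible subgroup of $H$. By induction, $\eta(P,-)$ takes a single value $\eta_A$ on its adapted tori. The image in $H_\ad$ of an adapted torus $T$ of $H$ contains some $A\in\cala$, and then $\eta(P,T)=\eta_A$. It therefore suffices to show that $\eta_A$ is independent of $A$.

Call $A$ \emph{internal} if $A_1\le I$. We claim that
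\begin{equation}\label{e:internal}
\eta_A=\eta_{A'}\quad\text{if $A$ is internal and commutes with $A'$.}
\end{equation}
Apply Lemma \ref{l:commute} to $H_\ad$ and take preimages in $H$. This gives tori with $\eta_A=\eta(P,T)$ and $\eta_{A'}=\eta(P,T')$. If $T\ne T'$, let $L$ be as in $(*)$. Each simple factor of $L$ lies in one simple factor of $H$, and on that factor some element of $P$ acts as a generator of $A$. So Lemma \ref{l:fourier}(a) applies, and proves \eqref{e:internal}. Any two internal subgroups commute, since normal subgroups of prime order in $Q$ commute. Thus they all give the same value.

\smallskip\noindent\textbf{Case 1: $C_I(A_1)\ne1$ for every $A\in\cala$.}
Given $A$, let $Y\trianglelefteq P_1$ be the preimage of $C_I(A_1)$. Choose a chief series $1=P^{(0)}<P^{(1)}<\cdots$ of $P$, and let $j$ be minimal such that $Y\cap P^{(j)}$ acts nontrivially on $H_1$. This gives a $P_1$-equivariant injection
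\[ P^{(j)}/P^{(j-1)}\cong(Y\cap P^{(j)})/(Y\cap P^{(j-1)})\longrightarrow C_I(A_1)\le H_1. \]
As a group with $P$-action, $H_\ad$ is coinduced from $H_1$. So this map lifts to a $P$-equivariant homomorphism $P^{(j)}/P^{(j-1)}\to H_\ad$. Its image is an internal member of $\cala$ which commutes with $A$, and we are done by \eqref{e:internal}.

\smallskip\noindent\textbf{Case 2: $C_I(A_1)=1$ for some $A\in\cala$.}
Then $Q$ injects into $\Out(H_1)\times\Aut(A_1)$. Given two adapted tori, take $\delta$ as in Lemma \ref{l:lift}. Projection to the first factor is an isomorphism $C_{\til H}(P)\cong C_{\til H_1}(Q)$. Let $\delta_1$ be the image of $\delta$.

In the first run, $Q$ is a $p$-group and $|A_1|=p$. So $Q$ injects into $\Out(H_1)\le\Sigma_3$ and is cyclic, and $C_{\til H_1}(Q)$ is connected by (S2).

In the second run, the result of the first shows that Lemma \ref{l:lift}(b) applies to every $R\le P_1$ of prime power order. So $\delta_1\in C_{\til H_1}(R)^0$ for all such $R$, and $\delta_1\in C_{\til H_1}(Q)^0$ by Lemma \ref{l:detect}.

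In both runs, Lemma \ref{l:lift}(a) finishes the proof.
\end{proof}

\begin{thm}\label{t:trivial}
Let $\calp$ be the class of supersolvable groups of order dividing $n$, where $n\mid m$, or the class of nilpotent groups of order dividing $n$, where $n\mid2m$. Then the symmetry $F$ of $G=\G(k)$ is $\calp$-trivial.
\end{thm}

\begin{proof}
Let $P\le G$ belong to $\calp$. We claim that $G$ has maximal tori which are both adapted and admissible, and that $\eta(P,-)$ takes a single value $\eta(P)$ on them. If $|P|$ divides $m$, this follows from Lemma \ref{l:adapted}(c) and Proposition \ref{p:const}.

Otherwise, $P$ is nilpotent of even order. For each involution $v\in Z(P)$, the group $C_G(v)^0$ contains $v$ in its center and so is admissible. Its adapted tori are adapted in $G$, since $v\in\Omega(T)$ for each of them. They give a single value $\eta_v$ by Proposition \ref{p:const}. Conversely, if $T$ is admissible, then $P\cap T[2]$ is a nontrivial normal subgroup of $P$, so $T$ contains such an involution. Finally, $\eta_v=\eta_{v'}$ for any two of them, by Lemmas \ref{l:commute} and \ref{l:fourier}(b). This proves the claim.

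For an injection $\rho\colon P\to G$, set $\eta_\rho=\eta(\rho(P))$. By Lemma \ref{l:eta}(a,c), this is a morphism $F\rho\to\rho$ which is natural in $\rho$. A torus which is adapted and admissible for a group is so for all of its subgroups. Hence $\eta_\rho$ is compatible with restriction by Lemma \ref{l:eta}(b).
\end{proof}

\section{Finite groups of Lie type}

The group $\Delta=\Out(\G)\times\Gal(\Qbar/\Q)$ acts on $\G(\Qbar)$ by symmetries. By Lemma \ref{l:fix}(a) and Proposition \ref{p:compare}, for each prime power $q$ prime to $n$ and each $\tau$ of finite order, there are bijections
\begin{equation}\label{e:fix}
\Emb(P,{}^\tau\G(q))\cong\Fix_{\tau\sigma_q}(P)
\end{equation}
which are natural in $P\in\calp$. The cyclotomic character $\chi$ modulo $M$ induces a surjection $\Delta\to\Lambda_M$. When $q$ is prime to $M$, it sends $\tau\sigma_q$ to the class of $(\tau,q)$.

\begin{prop}\label{p:cyc}
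Let $\calp$ be the class of nilpotent groups of order dividing $n$ and set $M=n$, or the class of supersolvable groups of order dividing $n$ and set $M=n^*$. Then every element in the kernel of $\Delta\to\Lambda_M$ is $\calp$-trivial.
\end{prop}

\begin{proof}
Such an element has the form $\tau\sigma$, where $\chi(\sigma)=\epsilon$ and $(\tau,\epsilon)$ is either $(1,1)$ or $(\iota,-1)$. By Lemma \ref{l:open}, the $\calp$-trivial elements of $\ker\chi$ form an open normal subgroup of $\Gal(\Qbar/\Q)$. By Chebotarev's theorem, we can therefore assume that $\sigma$ is a Frobenius element at a prime $\ell$ as large as we wish. Write $\epsilon\ell=2m+1$, so that $M\mid2m$. Then $n\mid2m$ in the nilpotent case, and $n\mid m$ in the supersolvable case. By Theorem \ref{t:trivial}, $F$ is $\calp$-trivial. So is $\tau\psi^\ell$, which differs from $F$ by an inner automorphism. Now apply Proposition \ref{p:compare}.
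\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
By hypothesis and Proposition \ref{p:cyc}, $\tau\sigma_q$ and $\tau'\sigma_{q'}$ generate conjugate finite subgroups modulo the $\calp$-trivial symmetries. The theorem follows from Lemma \ref{l:fix}(c), the bijections \eqref{e:fix}, and Proposition \ref{p:emb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}\textup{(a)}]
Let $\calp$ be the class of all groups of order dividing $n$, and let $K$ be the fixed field of the subgroup in Lemma \ref{l:open}. Then argue as in the last proof.
\end{proof}

\begin{rmk}\label{r:BMO}
To recover \cite[Theorem A]{BMO}, let $n$ be a power of $p$ which is at least the order of the Sylow $p$-subgroups of both groups. Part (a) of that theorem is the case $\tau=\tau'=1$. In part (b), $\tau=\tau'$ is a graph automorphism and $\gen q=\gen{q'}$. Then $q'\equiv q^r$ (mod $n$) for a large prime $r$, and $\tau^r$ is conjugate to $\tau$. In part (c), the Weyl group contains $-1$, so $\iota=1$ and the same argument applies in $(\Z/n)^\times/\{\pm1\}$. In part (d), $\tau=\iota$, and $(\iota,q)=(1,-q)$ in $\Lambda_n$.
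\end{rmk}

\begin{rmk}
The Suzuki and Ree groups can be treated in the same way. They are the fixed groups of the odd powers of an isogeny $\psi$ with $\psi^2=\psi^\ell$, where $\ell=2$ or $3$. Assume $\ell\nmid n$, let $\calp$ and $M$ be as in Proposition \ref{p:cyc}, and let $d$ be the order of $\ell$ modulo $M$. Then $\psi^{2d}$ is $\calp$-trivial by Propositions \ref{p:cyc} and \ref{p:compare}. If $a$ and $b$ are odd and $\gen{\ell^a}=\gen{\ell^b}$ in $(\Z/M)^\times$, then $a$ and $b$ generate the same subgroup of $\Z/2d$. By Lemma \ref{l:fix}, the fixed groups of $\psi^a$ and $\psi^b$ have isotypically equivalent categories $\calf_\calp$.
\end{rmk}

\section{Linear groups}

The limits of Theorem \ref{ThA} can all be seen in general and special linear groups. We begin with the converse stated in the introduction.

\begin{prop}\label{p:converse}
If $q,q'$ are prime to $n$ and $\calf^\nil_n(GL_n(q))\simeq\calf^\nil_n(GL_n(q'))$, then $\gen q=\gen{q'}$ in $(\Z/n)^\times$.
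\end{prop}

\begin{proof}
We can assume $n>1$. There is $x\in GL_n(q)$ whose eigenvalues other than $1$ form one Frobenius orbit of primitive $n$-th roots of unity. The automorphism group of $\gen x$ in the fusion category is $\gen q\le(\Z/n)^\times$. Every element of order $n$ in $GL_n(q')$ is conjugate to its $q'$-th power. Hence $q'\in\gen q$, and the result follows by symmetry.
\end{proof}

\begin{exmp}\label{e:exp}
Although $7\equiv19$ (mod $3$), the subgroups of exponent $3$ in $SL_3(7)$ and $SL_3(19)$ do not have the same fusion. An extraspecial group $P$ of order $27$ and exponent $3$ is a Sylow $3$-subgroup of $G=SL_3(7)$, so $|\Out_G(P)|$ is prime to $3$. In $G=SL_3(19)$, each such subgroup contains its centralizer and is not a Sylow subgroup, so $3$ divides $|\Out_G(P)|$.
\end{exmp}

The next example shows that the factor $2$ in $n^*$ can be needed however highly $n$ is divisible by $2$.

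\begin{exmp}\label{e:two}
Let $d\ge2$ be a power of $2$, let $r\equiv1$ (mod $d$) be prime, and set $n=r^2d$. If $q\equiv1$ and $q'\equiv1+n$ (mod $2n$), then
\[ \calf_n^\sus(SL_{2d}(q))\not\simeq\calf_n^\sus(SL_{2d}(q')). \]
\end{exmp}

\begin{proof}
Consider any prime power $q\equiv1$ (mod $n$). The Frobenius group $R=C_r\rtimes C_d$ embeds in $GL_d(q)$ as an absolutely irreducible monomial group, in which $C_r$ has determinant $1$ and $C_d$ is generated by a $d$-cycle, of determinant $-1$. Let $P=(C_r\times C_r)\rtimes C_d\le R\times R$, with $C_d$ embedded diagonally. This is a supersolvable subgroup of order $n$ in $SL_{2d}(q)$.

A faithful representation of $P$ of degree $2d$ is the sum of two representations induced from independent characters of $C_r\times C_r$. These sums are permuted transitively by $\Aut(P)$. So all subgroups of $GL_{2d}(q)$ isomorphic to $P$ are conjugate. The centralizer $C$ of $P$ in $GL_{2d}(q)$ consists of the block scalar matrices, and the normalizer is $C\cdot(R\wr C_2)$. Now $\det(C)=(\F_q^\times)^d$ and $\det(R\wr C_2)=\{\pm1\}$. Hence $\Aut_{SL_{2d}(q)}(P)$ is all of $R\wr C_2$ if $-1$ is a $d$-th power in $\F_q$, that is, if $q\equiv1$ (mod $2n$). Otherwise it has index $2$.
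\end{proof}

It remains to show that congruences do not control the fusion of solvable subgroups.

\begin{prop}\label{p:48}
For prime powers $q\equiv1$ \textup{(mod $24$)}, the isotypical equivalence class of $\calf_{48}^\all(SL_2(q))$ determines whether $3+\sqrt3$ is a square in $\F_q$.
\end{prop}

\begin{proof}
Both $2$ and $3$ are squares in $\F_q$. Since $(3+\sqrt3)(3-\sqrt3)=6$, the condition does not depend on the choice of $\sqrt3$. In the Hamilton quaternions over $\Z[\frac16,\sqrt2,\sqrt3]$, set
\[ v=\frac{\mathbf j-\mathbf k}{\sqrt2},\qquad w=\frac{\mathbf i+\mathbf j+\mathbf k}{\sqrt3},\qquad\omega=\frac{1+\sqrt3\,w}2. \]
Then $O=\gen{\mathbf i,\omega,v}$ is binary octahedral of order $48$, and $D=\gen{w,\omega,v}$ is dicyclic of order $24$. Both contain the nonabelian group $R=\gen{\omega,v}$ of order $12$. The element $x=1-w\mathbf i$ commutes with $v$, satisfies $x\mathbf i=wx$, and has norm $2+2/\sqrt3=\frac23(3+\sqrt3)$. So conjugation by $x$ defines an injection $\varphi$ from the quaternion group $Q=\gen{\mathbf i,v}\le O$ into $D$. By Proposition \ref{p:emb}, the following property of a finite group $G$ depends only on $\calf_{48}^\all(G)$.
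\begin{itemize}
\item[$(\dagger)$] There are injections $\alpha\colon O\to G$ and $\beta\colon D\to G$ such that $\alpha|_R$ is $G$-conjugate to $\beta|_R$, and $\alpha|_Q$ is $G$-conjugate to $\beta\varphi$.
\end{itemize}

Let $G=SL_2(q)$. Each choice of $\sqrt2,\sqrt3\in\F_q$ gives a reduction map $\pi$ from our quaternions to $M_2(\F_q)$, which takes norms to determinants. The group $O$ has two faithful irreducible representations of degree $2$, distinguished by the choice of $\sqrt2$. The group $D$ also has two, distinguished by the choice of $\sqrt3$. So every pair of injections has the form $\alpha=c_g\pi$ and $\beta=c_h\pi$, for one such $\pi$ and some $g,h\in GL_2(q)$.

Since $R$ and $Q$ act absolutely irreducibly, their centralizers consist of scalars. The first condition in $(\dagger)$ thus says that $\det(hg^{-1})$ is a square, and the second that $\det(h\pi(x)g^{-1})$ is a square. Hence $(\dagger)$ holds if and only if $\frac23(3+\sqrt3)$ is a square.
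\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}\textup{(b)}]
Since $6$ is not a square in $\Q(\sqrt3)$, the field $\Q\bigl(\sqrt{3+\sqrt3}\bigr)$ is not Galois over $\Q$. So $3+\sqrt3$ is not a square in $\Q(\mu_M)$. By Chebotarev's theorem, it is a square modulo some primes $q\equiv1$ (mod $M$) and a nonsquare modulo others. Now apply Proposition \ref{p:48}.
\end{proof}

For an explicit example, take $q=25$ and $q'=313$. These generate the same closed subgroup of $\Z_2^\times\times\Z_3^\times$. By Theorem \ref{ThA}(b), $SL_2(25)$ and $SL_2(313)$ have the same fusion among their supersolvable $\{2,3\}$-subgroups. However, $3+\sqrt3$ is a square in $\F_{25}$, since its norm to $\F_5$ is $1$. In $\F_{313}$ we can take $\sqrt3=-83$, and then $3+\sqrt3=-80$ is not a square. So the two groups do not have the same fusion among all of their $\{2,3\}$-subgroups.

\end{document}
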